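\documentclass[11pt]{article}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title{A short proof of the minimum degree theorem for rainbow triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G_1,G_2,G_3$ be graphs on the same set of $n$ vertices, and suppose that no triangle can be formed by taking one edge from each of them. Falgas-Ravry, Markstr\"om and R\"aty proved that if $\delta(G_1)>(1-\frac1r)n$ for a positive integer $r$ and $\delta(G_2)\geq\delta(G_3)>0$, then $\delta(G_2)+\delta(G_3)\leq \frac{2n}{r+1}$. We give a proof of about one page, which treats all $r\geq 2$ together and uses nothing beyond the pigeon-hole principle. It also answers a question of those authors for every $r\geq4$.
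\end{abstract}

\noindent{\small\textbf{Keywords:} rainbow triangles, minimum degree, Gallai colouring templates, Mantel's theorem}

\section{Introduction}
By Mantel's theorem~\cite{Mantel}, every $n$-vertex graph with more than $n^2/4$ edges contains a triangle, and hence so does every $n$-vertex graph of minimum degree greater than $n/2$. This paper concerns a version of the second statement in which the three edges of the triangle have to come from three prescribed graphs. We use the terminology of~\cite{FMR}.

\begin{definition}[Templates, rainbow triangles]
A \emph{$3$-colouring template} on a set $V$ is a triple $\mathbf{G}=(G_1,G_2,G_3)$ of simple graphs with vertex set $V$, which may share edges. A \emph{rainbow triangle} consists of three distinct vertices $x,y,z$ with $xy\in G_1$, $yz\in G_2$ and $zx\in G_3$. A template without rainbow triangles is called \emph{Gallai}.
\end{definition}

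\noindent The name refers to Gallai's work~\cite{Gallai} on the structure of edge-colourings of complete graphs with no rainbow triangle. Keevash, Saks, Sudakov and Verstra\"ete~\cite{KSSV} studied how many edges in total a family of graphs can have without containing a given rainbow subgraph. Diwan and Mubayi~\cite{DM} asked instead how large the smallest of the three graphs in a Gallai template can be. Aharoni, DeVos, Gonz\'alez Hermosillo de la Maza, Montejano and \v{S}\'amal~\cite{ADGMS} showed that the answer is asymptotically $\frac{26-2\sqrt7}{81}n^2$ edges, and Falgas-Ravry, Markstr\"om and R\"aty~\cite{FMRdensity} went on to determine which triples of edge densities force a rainbow triangle.

In~\cite{FMR}, Falgas-Ravry, Markstr\"om and R\"aty turned to minimum degree conditions. Here the starting point is the following restatement of the Gallai property.

\begin{proposition}\label{prop:disjoint}
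Let $\mathbf G$ be a Gallai $3$-colouring template and let $\{i,j,k\}=\{1,2,3\}$. If $uv\in G_i$, then $N_{G_j}(u)\cap N_{G_k}(v)=\emptyset$.
\end{proposition}
\begin{proof}
A vertex in the intersection would form a rainbow triangle with $u$ and $v$.
\end{proof}

\noindent Applied to an edge of $G_3$, this shows that if $\delta(G_1)>(1-\frac1r)n$ and $\delta(G_3)>0$, then $\delta(G_2)<\frac nr$. The main theorem of~\cite{FMR} says that for the average of $\delta(G_2)$ and $\delta(G_3)$, the bound drops all the way to $\frac{n}{r+1}$.

\begin{theorem}[{\cite[Theorem 1.4]{FMR}}]\label{thm:main}
Let $r$ be a positive integer, and let $\mathbf G$ be a Gallai $3$-colouring template on $n$ vertices with $\delta(G_1)>\left(1-\frac1r\right)n$ and $\delta(G_2)\geq\delta(G_3)>0$. Then
\[\delta(G_2)+\delta(G_3)\leq\frac{2n}{r+1},\]
and consequently $\delta(G_3)\leq \frac n{r+1}$.
\end{theorem}

\noindent A construction from~\cite{FMR} shows that this is sharp up to an additive constant.

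\begin{construction}
Split $n=(r+1)t$ vertices into $r+1$ parts of size $t\geq2$. Let $G_1$ consist of all pairs meeting two different parts, and let $G_2=G_3$ consist of all other pairs. This template is Gallai, with $\delta(G_1)=\frac{rn}{r+1}>(1-\frac1r)n$ and $\delta(G_2)+\delta(G_3)=\frac{2n}{r+1}-2$.
\end{construction}

The original proof of Theorem~\ref{thm:main}, the only one we are aware of, runs through more than forty lemmas and claims. It takes a counterexample with $r$ minimal and treats $r=2$ and $r\geq3$ separately. In each case it shows that $G_2$ and $G_3$ are edge-disjoint and that one of them is bipartite, and then analyses the bipartition. Tur\'an's theorem and the Andr\'asfai--Erd\H{o}s--S\'os theorem are used along the way. Our purpose is to give a short, self-contained proof that needs none of these steps.

Two earlier ideas should be credited. First, Lemma~\ref{lem:union} below is a variant of~\cite[Lemma 2.24]{FMR}, which is stated there for $r\geq3$, and a related propagation of common neighbours along paths appears in~\cite[Lemma 2.25]{FMR}. Second, our key step, Lemma~\ref{lem:closed}, rests on the fact that two sets which each cover much of a third must meet. This is the mechanism behind Freiman's theorem that $A^{-1}A$ is a subgroup whenever $A$ is a finite subset of a group with $|AA|<\frac32|A|$ (see~\cite{Freiman}). For Cayley graphs of abelian groups, Lemma~\ref{lem:closed} amounts to the periodicity of a small sumset, in the spirit of Kneser's theorem~\cite{Kneser}. None of these results is used in our proof.

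After fixing notation, we prove Theorem~\ref{thm:main} in Section~\ref{sec:proof}. In Section~\ref{sec:concluding} we apply the same argument to a question from~\cite{FMR}.

\subsection{Notation}
We identify a graph with its set of edges, and write $\delta(G)$ for its minimum degree. Given a template $\mathbf G$ on an $n$-set $V$ and a positive integer $r$, we abbreviate the neighbourhood $N_{G_i}(v)$ to $N_i(v)$, and put
\[a:=\delta(G_2),\qquad b:=\delta(G_3),\qquad m:=\frac nr,\qquad M(v):=V\setminus N_1(v).\]
Note that $v\in M(v)$. The condition $\delta(G_1)>(1-\frac1r)n$ says exactly that $|M(v)|<m$ for all $v\in V$.

\section{Minimum degrees in Gallai colouring templates}\label{sec:proof}
\subsection{Proof strategy}
Throughout this section, $\mathbf G$ and $r$ satisfy the hypotheses of Theorem~\ref{thm:main}. Proposition~\ref{prop:disjoint} gives
\begin{equation}\label{eq:basic}
uv\in G_2\ \Longrightarrow\ N_3(u)\subseteq M(v),\qquad\qquad uv\in G_3\ \Longrightarrow\ N_2(u)\subseteq M(v).
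\end{equation}
In particular $a<m$, because $G_3$ has an edge. We shall prove the following slightly more precise statement.

\begin{theorem}\label{thm:three}
If $r\geq2$, then at least one of the following holds:
\begin{enumerate}[(i)]
\item $2a+b\leq 2m$;
\item $(r+1)a\leq n$;
\item $a+(r+1)b\leq n$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:three}]
If $r=1$, then $G_1$ has an edge, so $a+b\leq n$ by Proposition~\ref{prop:disjoint}. Let $r\geq2$, and recall that $b\leq a$. If (i) holds, then $a+b\leq\frac23(2a+b)\leq\frac{4n}{3r}\leq\frac{2n}{r+1}$. If (ii) holds, then $a+b\leq 2a\leq\frac{2n}{r+1}$. If (iii) holds, then adding $ra<n$ to it gives $(r+1)(a+b)<2n$.
\end{proof}

\noindent To prove Theorem~\ref{thm:three}, we partition $V$ so that vertices in different parts have disjoint neighbourhoods in $G_3$.

\begin{definition}[Clusters]
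Two vertices are \emph{linked} if they have a common neighbour in $G_3$. A \emph{cluster} is the vertex set of a connected component of the graph of linked pairs on $V$.
\end{definition}

\noindent We show that if (i) fails, then the clusters are small, so that there are at least $r+1$ of them. Exactly $r+1$ clusters will give (ii), and more will give (iii).

\subsection{Proof of the case $r\geq2$}\label{subsec:proof}
Assume for the rest of this section that (i) fails, that is,
\begin{equation}\label{eq:assume}
2a+b>2m.
\end{equation}
Since $a<m$, we then also have $a+b>m$.

\begin{lemma}\label{lem:union}
If $N_2(u)\cap N_3(v)\neq\emptyset$, then $|N_2(u)\cup N_3(v)|<m$.
\end{lemma}
\begin{proof}
Let $w\in N_2(u)\cap N_3(v)$. By~\eqref{eq:basic}, both $N_3(u)$ and $N_2(v)$ lie in $M(w)$. As $a+b>m>|M(w)|$, they have a common element $w'$. By~\eqref{eq:basic} again, both $N_2(u)$ and $N_3(v)$ lie in $M(w')$.
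\end{proof}

\begin{lemma}\label{lem:closed}
For every vertex $w$, the clusters that meet $N_2(w)$ have total size less than $m$.
\end{lemma}
\begin{proof}
Choose $v\in N_3(w)$ and set
\[U:=\{u\in V:\ N_2(u)\cap N_3(v)\neq\emptyset\}.\]
Then $N_2(w)\subseteq U$, and $U\subseteq M(v)$ by Proposition~\ref{prop:disjoint}, so $|U|<m$. It therefore suffices to show that $U$ is a union of clusters.

Let $u\in U$, and let $u'$ be linked to $u$, say $y\in N_3(u)\cap N_3(u')$. By~\eqref{eq:basic} we have $N_2(u)\cup N_2(u')\subseteq M(y)$, and by Lemma~\ref{lem:union} we have $|N_2(u)\cup N_3(v)|<m$. Hence
\[|N_2(u)\setminus N_2(u')|<m-a\qquad\text{and}\qquad |N_2(u)\setminus N_3(v)|<m-b.\]
By~\eqref{eq:assume}, $(m-a)+(m-b)<a\leq|N_2(u)|$. So some vertex of $N_2(u)$ belongs to both $N_2(u')$ and $N_3(v)$, which means that $u'\in U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let there be $k$ clusters, and choose vertices $u_1,\dots,u_k$, one from each. The sets $N_3(u_i)$ are pairwise disjoint. Every vertex lies in some set $N_2(w)$, so by Lemma~\ref{lem:closed} every cluster has size less than $m=n/r$. Thus $k\geq r+1$.

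\medskip
\noindent\textbf{Case 1: $k=r+1$.} Any two clusters have total size at least $n-(r-1)m=m$. By Lemma~\ref{lem:closed}, no set $N_2(w)$ contains two of the $u_i$. In other words, the $r+1$ sets $N_2(u_i)$ are pairwise disjoint, and (ii) holds.

\medskip
\noindent\textbf{Case 2: $k\geq r+2$.} Since $r\geq2$, we have $\sum_{i=1}^{r+2}|M(u_i)|<(r+2)m\leq 2n$. Some vertex $z$ therefore lies in at most one of $M(u_1),\dots,M(u_{r+2})$, and so is adjacent in $G_1$ to at least $r+1$ of the $u_i$. The corresponding sets $N_3(u_i)$ are disjoint from one another and, by Proposition~\ref{prop:disjoint}, from $N_2(z)$. Hence (iii) holds.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}
Falgas-Ravry, Markstr\"om and R\"aty asked~\cite[Question 3.2]{FMR} whether, for each $r\geq2$, the bound in Theorem~\ref{thm:main} improves by a factor $1-\varepsilon(r)$, with $\varepsilon(r)>0$, once $\delta(G_2)>\frac n{r+1}$. Lemma~\ref{lem:closed} gives a positive answer for all $r\geq4$, with $\varepsilon(r)=\frac{r-3}{4r}$.

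\begin{corollary}\label{cor:gap}
Let $r\geq 4$, and let $\mathbf G$ satisfy the hypotheses of Theorem~\ref{thm:main}. If $\delta(G_2)>\frac{n}{r+1}$, then $\delta(G_2)+\delta(G_3)<\frac{3n}{2r}$.
\end{corollary}
\begin{proof}
Suppose that $a+b\geq\frac32m$. Then $b>\frac m2$ because $a<m$, and $2a+b\geq\frac32(a+b)>2m$. So~\eqref{eq:assume} holds, and as above there are $r+1$ vertices whose neighbourhoods in $G_3$ are pairwise disjoint. Since $(r+1)a>n$, two of them have a common neighbour $w$ in $G_2$. Now~\eqref{eq:basic} gives $2b\leq|M(w)|<m$, a contradiction.
\end{proof}

\noindent For large $r$, this bound is close to best possible.

\begin{construction}\label{con:cycle}
Let $t>r\geq2$, and split $n=(2r+1)t$ vertices into parts $V_i$ of size $t$, indexed by the integers modulo $2r+1$. Let $G_3$ consist of all pairs inside a part, let $G_2$ consist of all pairs between consecutive parts $V_i$ and $V_{i+1}$, and let $G_1$ be the complement of $G_2$.
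\end{construction}

\noindent The two ends of an edge of $G_3$ have the same neighbourhood in $G_2$, and $G_1\cap G_2=\emptyset$, so this template is Gallai. It has $\delta(G_1)=n-2t-1>(1-\frac1r)n$, $\delta(G_2)=2t>\frac n{r+1}$ and $\delta(G_2)+\delta(G_3)=\frac{3n}{2r+1}-1$. For $r\geq4$, the optimal $\varepsilon(r)$ thus lies between $\frac{r-3}{4r}$ and $\frac{r-1}{4r+2}$, and in particular it tends to $\frac14$ as $r\to\infty$. We have not settled the question of~\cite{FMR} for $r\in\{2,3\}$. Construction~\ref{con:cycle} suggests a sharp form of it.

\begin{question}
Let $r\geq2$, and let $\mathbf G$ satisfy the hypotheses of Theorem~\ref{thm:main} with $\delta(G_2)>\frac n{r+1}$. Must $\delta(G_2)+\delta(G_3)\leq\frac{3n}{2r+1}$?
\end{question}

\begin{thebibliography}{9}
\bibitem{ADGMS} R.~Aharoni, M.~DeVos, S.~Gonz\'alez Hermosillo de la Maza, A.~Montejano and R.~\v{S}\'amal, A rainbow version of Mantel's theorem, \emph{Advances in Combinatorics} (2020). arXiv:1812.11872.

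\bibitem{DM} A.~Diwan and D.~Mubayi, Tur\'an's theorem with colors, manuscript, 2006.

\bibitem{FMRdensity} V.~Falgas-Ravry, K.~Markstr\"om and E.~R\"aty, Rainbow variations on a theme by Mantel: extremal problems for Gallai colouring templates, arXiv:2212.07180, 2022.

\bibitem{FMR} V.~Falgas-Ravry, K.~Markstr\"om and E.~R\"aty, Minimum degree conditions for rainbow triangles, arXiv:2305.12772, 2023.

\bibitem{Freiman} G.~A.~Freiman, On finite subsets of nonabelian groups with small doubling, \emph{Proc. Amer. Math. Soc.} 140 (2012), 2997--3002.

\bibitem{Gallai} T.~Gallai, Transitiv orientierbare Graphen, \emph{Acta Math. Acad. Sci. Hungar.} 18 (1967), 25--66.

\bibitem{KSSV} P.~Keevash, M.~Saks, B.~Sudakov and J.~Verstra\"ete, Multicolour Tur\'an problems, \emph{Adv. in Appl. Math.} 33 (2004), 238--262.

\bibitem{Kneser} M.~Kneser, Absch\"atzung der asymptotischen Dichte von Summenmengen, \emph{Math. Z.} 58 (1953), 459--484.

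\bibitem{Mantel} W.~Mantel, Problem 28, \emph{Wiskundige Opgaven} 10 (1907), 60--61.
\end{thebibliography}

\end{document}
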